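\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\Mq}{\|Q\|}
\newcommand{\sing}{\mathfrak{S}(Q)}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title[A uniform asymptotic formula for diagonal quadratic forms]{A uniform asymptotic formula for integer solutions to diagonal quadratic forms}
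\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (11P55, 14G05)}

\begin{abstract}
Let $Q$ be a non-singular diagonal quadratic form in $n\geq 5$ variables. We show that the number of integer zeros of $Q$ in $[-B,B]^n$ is given by the Hardy--Littlewood formula, with an error term that is independent of $Q$. For every $n\geq 6$ the error term has the best possible order of magnitude. This sharpens and corrects an upper bound of Browning. We also improve the known dependence on the coefficients when $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 4$, let $A_1,\ldots,A_n$ be non-zero integers with greatest common divisor $1$, and put
$$
Q(\x)=A_1x_1^2+\cdots+A_nx_n^2 .
$$
We write $\D_Q=A_1\cdots A_n$, and we let $m(Q)$ and $\Mq$ be the least and the greatest of the $|A_i|$. This paper concerns the counting function
$$
N(Q;B)=\#\{\x\in\Z^n:\ Q(\x)=0,\ |\x|\leq B\},
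$$
where $|\x|=\max_i|x_i|$, when the coefficients are allowed to vary with $B$ in an arbitrary way.

If $n\geq 5$ and $Q$ is fixed, the circle method shows that $B^{2-n}N(Q;B)$ tends to
$$
c(Q)=\sigma_\infty(Q)\sing,
$$
the product of the singular integral and the singular series. At the other extreme, Heath-Brown \cite[Theorem 2]{annal} has proved that
\begin{equation}\label{hb}
N(Q;B)\ll_{\ve,n}B^{n-2+\ve}
\end{equation}
for all integral quadratic forms of rank at least $3$, whether diagonal or not. One expects fewer solutions when the coefficients are large. In this direction Browning \cite[Theorem 1]{density} gives the estimate
\begin{equation}\label{br}
N(Q;B)\ll_{\ve,n}\Big(\frac{B^{n-2}}{m(Q)^{1/2}\Mq^{1/2}}
+\frac{\Mq^{2n+3}B^{(n-1+\delta_n)/2+\ve}}{m(Q)^{3n/4+3}|\D_Q|^{1/2}}\Big)|\D_Q|^\ve,
\end{equation}
where $\delta_n=1$ for even $n\geq 6$ and $\delta_n=0$ otherwise, and where $\D_Q$ is not a square if $n=4$. Asymptotic formulae with an explicit dependence on $Q$ have since been developed for work on Manin's conjecture, by Blomer and Br\"udern \cite{bb}, Browning and Heath-Brown \cite{bundle}, Browning and Hu \cite{hu} and Wang \cite{wang}, among others. Like the second term in \eqref{br}, their error terms involve the coefficients. Our main result removes this dependence altogether.

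\begin{theorem}\label{main}
Let $n\geq 5$. For every $Q$ and every $B\geq 2$ we have
$$
N(Q;B)=c(Q)B^{n-2}+O_n(E_n(B)),
$$
where
$$
E_n(B)=\begin{cases}
B^{5/2}\log B,&\text{if $n=5$,}\\
B^{3}\log B,&\text{if $n=6$,}\\
B^{n-3},&\text{if $n\geq 7$.}
\end{cases}
$$
When $n\geq 6$, the function $E_n(B)$ cannot be replaced by one of smaller order.
\end{theorem}

To extract an explicit upper bound, let $h_Q$ be the greatest common divisor of the products $A_iA_j$ with $i<j$. Let $\kappa_Q$ be the largest integer whose square divides $h_Q$, and put
$$
\la(Q)=\frac{\kappa_Q}{\max_{i<j}|A_iA_j|^{1/2}}.
$$
Note that $\kappa_Q=1$ unless the square of some prime divides $n-1$ of the coefficients.

\begin{cor*}
Let $n\geq 5$, $\ve>0$ and $B\geq 2$. Then
$$
N(Q;B)\ll_{\ve,n}\la(Q)|\D_Q|^\ve B^{n-2}+E_n(B).
$$
\end{cor*}

If $\kappa_Q=1$ then $\la(Q)\leq|\D_Q|^{-1/n}$, which is the saving suggested by the heuristic in \cite{density}, and also $\la(Q)\leq m(Q)^{-1/2}\Mq^{-1/2}$. The right hand side of \eqref{br} is always at least
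$$
\Mq^{-1}B^{n-2}+\Mq^{3n/4}B^{(n-1)/2}\geq B^{n-2-2(n-3)/(3n+4)},
$$
which exceeds $E_n(B)$ by a power of $B$. Thus the Corollary improves on both terms of \eqref{br} for these forms. When $\kappa_Q$ is large, \eqref{br} can fail. In \S\ref{series} we give examples of this for each $n\geq 5$, which also show that the factor $\kappa_Q$ in the Corollary cannot be replaced by a smaller power.

More is known about the case $n=4$, with $\D_Q$ not a square. Comtat \cite{comtat} has removed the $\ve$ from \eqref{hb}. Refining \cite{qpub}, Browning and Heath-Brown \cite[Theorem~1.1]{surfaces} have shown that the number of primitive zeros is
\begin{equation}\label{bhb}
\ll_\ve\D_{\mathrm{bad}}^{1/4}\Big(\frac{\Mq^4}{|\D_Q|}\Big)^{5/8}
\Big(\frac{B^2}{|\D_Q|^{1/4}}+B^{4/3}\Big)(B|\D_Q|)^\ve,
\end{equation}
provided that the square-full part $\D_{\mathrm{bad}}$ of $\D_Q$ is at most $B^{1/20}$. Their result covers non-diagonal forms too, and has a more precise factor in place of $(B|\D_Q|)^\ve$. Very recently Browning and Verzobio \cite[Theorem 1.3]{bv} have obtained the bound
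\begin{equation}\label{bv}
\ll_\ve\Big(\frac{h_Q^{1/2}\Mq^{1/2}}{|\D_Q|^{1/3}}B^2+\frac{h_Q^{1/2}\Mq}{|\D_Q|^{1/3}}B^{5/3}+B^{4/3}\Big)B^\ve
\end{equation}
for all diagonal forms, together with a slightly sharper technical variant. We will prove the following estimate.

\begin{theorem}\label{four}
Let $n=4$ and suppose that $\D_Q$ is not a square. For $\ve>0$ and $B\geq 2$ we have
$$
N(Q;B)\ll_\ve\la(Q)B^{2+\ve}+B^{4/3+\ve}.
$$
\end{theorem}

Since $\la(Q)\leq h_Q^{1/2}\Mq^{1/3}|\D_Q|^{-1/3}$, this sharpens the first term of \eqref{bv} and removes the second. We also have $\la(Q)\leq\D_{\mathrm{bad}}^{1/6}|\D_Q|^{-1/4}$. It is asked in \cite{surfaces} whether a power of $\Mq^4/|\D_Q|$ is needed in \eqref{bhb}. Theorem \ref{four} shows that for diagonal forms it is not, if one allows a factor $B^\ve$.

It is natural to conjecture that
\begin{equation}\label{conj}
N(Q;B)\ll_{\ve,n}\big(\la(Q)B^{n-2}+B^{n-3}\big)(B|\D_Q|)^\ve
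\end{equation}
for all $n\geq 4$, with square discriminants excluded when $n=4$. The Corollary proves this for $n\geq 6$. We have not been able to prove it for $n=4$ or $5$, and we do not expect the exponents $4/3$ and $5/2$ to be sharp. For $n=5$, however, an elementary argument gives the conjectured second term at the cost of a weaker first term. Let $K_Q$ be the largest of the heights of the points $[A_i:A_j:A_k]\in\mathbb{P}^2(\Q)$, for $i<j<k$.

\begin{theorem}\label{five}
Let $n=5$. For $\ve>0$ and $B\geq 2$ we have
$$
N(Q;B)\ll_\ve K_Q^{-1/2}B^{3+\ve}+B^{2+\ve}.
$$
\end{theorem}

Hence \eqref{conj} holds for $n=5$ whenever $\la(Q)\geq B^{-1/2}$ or $K_Q\geq B^2$.

Theorem \ref{main} is proved by the circle method. We approximate each $A_i\al$ by a rational number separately, so that the quality of the approximation does not depend on $A_i$. Each variable then proposes its own rational approximation to $\al$. The main point is that two different approximations are rarely both good. We prove this by adapting the overlap estimate of Duffin and Schaeffer \cite{ds} from metric number theory, and the coefficients cancel from the resulting bound. When only one variable disagrees with the others, absolute values lose too much. These terms are evaluated instead, by averaging the local densities of the remaining form over that variable.

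Theorem \ref{four} follows the method of plane sections in \cite{qpub,surfaces,bv}. From \cite{bv} we take the division into cases according to which coefficients of the plane vanish, and the use of the $2\times 2$ minors of the section to control common factors. The gain comes from using the same minors at the real place, and from a new treatment of the planes with exactly one vanishing coefficient.

From now on implied constants depend at most on $n$ and $\ve$, and the value of $\ve$ may change from line to line. We write $e(\al)=e^{2\pi i\al}$, $\tau$ for the divisor function and $\nu_p$ for the $p$-adic valuation.

\section{Preliminaries}\label{prelim}

In this section we reduce Theorem \ref{main} and its Corollary to three propositions. Let $\Omega=(\Q/\Z)\times\R$, with the product of counting measure and Lebesgue measure. Write $q(\xi)$ for the order of $\xi\in\Q/\Z$. For $\om=(\xi,\beta)\in\Omega$ put
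$$
\bar\om=\xi+\beta\in\R/\Z,\qquad H(\om)=q(\xi)(1+B^2|\beta|).
$$
We think of $\om$ as the point $\bar\om$ together with a choice of rational approximation. The fibre over $\al$, by which we mean the set of $\om$ with $\bar\om=\al$, consists of the points $(\delta,\al-\delta)$ for $\delta\in\Q$. For integrable $\phi$ we have
\begin{equation}\label{unfold}
\int_\Omega\phi(\om)\dd\om=\int_0^1\sum_{\bar\om=\al}\phi(\om)\dd\al.
\end{equation}

Let $A$ be a non-zero integer. The map $\om\mapsto A\om$ sends the fibre over $\al$ bijectively onto the fibre over $A\al$. It also preserves measure, since it is $|A|$-to-one on $\Q/\Z$ and stretches $\R$ by $|A|$. Hence
\begin{equation}\label{single}
\meas\{\om:H(A\om)\leq R\}\leq\sum_{q\leq R}\varphi(q)\frac{2R}{qB^2}\leq\frac{2R^2}{B^2}.
\end{equation}

Define
$$
F(\al)=\sum_{|x|\leq B}e(\al x^2),\qquad
G(\xi)=\frac1{q(\xi)}\sum_{x=1}^{q(\xi)}e(\xi x^2),
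$$
and let
$$
F^*(\om)=G(\xi)\int_{-B}^Be(\beta x^2)\dd x.
$$

\begin{lemma}\label{weyl}
For all $\om\in\Omega$ we have
$$
F^*(\om)\ll BH(\om)^{-1/2},\qquad F(\bar\om)-F^*(\om)\ll H(\om)^{1/2}.
$$
\end{lemma}

The first estimate combines the standard bounds for Gauss sums and Fresnel integrals. The second is the case of Vaughan \cite[Theorem 8]{vaughan} in which the linear coefficient is zero.

Put $f_i(\om)=F(A_i\bar\om)$ and $g_i(\om)=F^*(A_i\om)$. By \eqref{single}, Lemma \ref{weyl} and H\"older's inequality, any product of five or more of the $g_i$ is integrable. For $n\geq 5$ the singular series and singular integral are
$$
\sing=\sum_{\xi\in\Q/\Z}\prod_{i=1}^nG(A_i\xi),\qquad
\sigma_\infty(Q)=\int_{-\infty}^\infty\int_{[-1,1]^n}e(\beta Q(\x))\dd\x\dd\beta,
$$
so that
\begin{equation}\label{mainterm}
\int_\Omega g_1\cdots g_n\dd\om=c(Q)B^{n-2}.
\end{equation}
For $n\geq 6$ and $1\leq j\leq n$ we also define
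$$
T_j=\int_\Omega(f_j-g_j)\prod_{i\neq j}g_i\dd\om .
$$

\begin{pro}\label{expand}
If $n\geq 6$ then
$$
N(Q;B)=c(Q)B^{n-2}+T_1+\cdots+T_n+O(E_n(B)).
$$
If $n=5$ the same formula holds with the terms $T_j$ omitted.
\end{pro}

\begin{pro}\label{secondary}
If $n\geq 6$ then $T_j\ll B^{n-3}$ for each $j$.
\end{pro}

\begin{pro}\label{constant}
If $n\geq 5$ then $c(Q)\ll\la(Q)|\D_Q|^\ve$.
\end{pro}

These are proved in \S\ref{pf-expand}, \S\ref{pf-secondary} and \S\ref{series}, respectively. The first two give the asymptotic formula in Theorem \ref{main}, and the third then gives the Corollary. To see that the error term is optimal for $n\geq 6$, take
$$
Q=A(x_1^2-x_2^2)+Q_0,\qquad Q_0=x_3^2-x_4^2+x_5^2-\cdots\pm x_n^2.
$$
It is classical that $N(Q_0;B)\gg B^{n-4}$ for $n\geq 7$, and that $N(Q_0;B)\gg B^2\log B$ for $n=6$ (see \cite{circle}, for example). The solutions with $x_1=x_2$ therefore show that $N(Q;B)\gg E_n(B)$, uniformly in $A$. On the other hand $c(Q)\to 0$ as $A\to\infty$, by Proposition \ref{constant}. This completes the deduction of Theorem \ref{main}.

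For Theorems \ref{four} and \ref{five} we first dispose of very large coefficients, by a familiar argument of Heath-Brown \cite{annal}. Recall that a non-singular quadric surface contains no rational line unless its discriminant is a square. If it is not a square, a singular rational plane section therefore has only one rational point.

\begin{lemma}\label{large}
Let $n\in\{4,5\}$, with $\D_Q$ not a square if $n=4$. If $\Mq>24B^8$ then $N(Q;B)\ll B^{n-3+\ve}$.
\end{lemma}

\begin{proof}
Consider the vectors $(x_1^2,\ldots,x_n^2)$ arising from the solutions. If $n-1$ of them were linearly independent, their signed maximal minors would form a non-zero integer multiple of $(A_1,\ldots,A_n)$, giving $\Mq\leq 24B^8$. So these vectors satisfy a second linear relation. On eliminating $x_1^2$ we obtain a non-zero diagonal form $Q'(x_2,\ldots,x_n)$ that vanishes at all the solutions.

If $Q'$ has rank at least $3$ we apply \eqref{hb} to it. Otherwise the solutions lie in at most two rational hyperplanes, on each of which $Q$ has rank at least $n-2$. We eliminate a variable and apply \eqref{hb} again, unless $n=4$ and the section is singular. In that case it contains $O(B)$ solutions.
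\end{proof}

\section{Derivation of Proposition \ref{expand}}\label{pf-expand}

For $\om\in\Omega$ define
$$
\rho(\om)=\min_{1\leq i\leq n}H(A_i\om),\qquad
\rho'(\om)=\min\Big\{B,\ \min_{\om'}\rho(\om')\Big\},
$$
where $\om'$ runs over the points other than $\om$ in the fibre over $\bar\om$. The minimum exists, since a fibre has only finitely many points at which $\rho$ is below a given bound. The following is our version of the Duffin--Schaeffer estimate.

\begin{lemma}\label{overlap}
For all $R,S\geq 1$ we have
$$
\meas\{\om:\rho(\om)\leq R,\ \rho'(\om)\leq S\}\ll R^2S^2B^{-4}.
$$
\end{lemma}

\begin{proof}
For $S\geq B$ this follows from \eqref{single}. Suppose that $S<B$ and that $\om=(\xi,\beta)$ lies in the set. Then there are indices $i,j$ and a non-zero $\delta\in\Q$ such that
$$
H(A_i(\xi,\beta))\leq R,\qquad H(A_j(\xi+\delta,\beta-\delta))\leq S.
$$
We fix $i,j$ and the orders $q=q(A_i\xi)\leq R$ and $r=q(A_j(\xi+\delta))\leq S$. There are $O(RS)$ ways to do so. With $a=q|A_i|$ and $b=r|A_j|$, we have $a\xi=b(\xi+\delta)=0$ in $\Q/\Z$, and
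$$
|\beta|\leq L=\frac{R}{aB^2},\qquad|\beta-\delta|\leq M=\frac{S}{bB^2}.
$$
Thus $\delta$ is a multiple of $1/\lcm(a,b)$ with $|\delta|\leq 2\max\{L,M\}$. Since $\delta\neq 0$, it takes at most $4\lcm(a,b)\max\{L,M\}$ values. For a given $\delta$, the difference of two admissible $\xi$ is annihilated by both $a$ and $b$, so there are at most $\gcd(a,b)$ choices for $\xi$. Moreover $\beta$ is confined to an interval of length $2\min\{L,M\}$. The resulting measure is at most $8abLM=8RSB^{-4}$, and the lemma follows.
\end{proof}

Write $u=B\rho(\om)^{-1/2}$ and $v=B\rho'(\om)^{-1/2}$, so that $v\geq B^{1/2}$. We claim that
\begin{equation}\label{uv}
g_i\ll u,\qquad f_i-g_i\ll v
\end{equation}
throughout $\Omega$. The first bound is immediate from Lemma \ref{weyl}, and so is the second if $H(A_i\om)\leq 2B$. Suppose that $H(A_i\om)>2B$, so that $g_i\ll B^{1/2}$. Dirichlet's approximation theorem shows that every fibre has a point with $H\leq 2B$. As multiplication by $A_i$ is bijective on fibres, there is a point $\om'$ over $\bar\om$ with $H(A_i\om')\leq 2B$. Necessarily $\om'\neq\om$, and Lemma \ref{weyl} gives
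$$
f_i(\om)=f_i(\om')\ll BH(A_i\om')^{-1/2}\leq v.
$$
This proves \eqref{uv}.

In each fibre choose the point at which $\rho$ is least, taking the one with least $\beta$ if there are several. Let $\chi$ be the characteristic function of the set of chosen points. By orthogonality and \eqref{unfold},
$$
N(Q;B)=\int_\Omega\chi f_1\cdots f_n\dd\om .
$$
If $\chi=1$ then $\rho\leq 2B$, so $\rho\leq 2\rho'$ and $v\ll u$. If $\chi=0$ then $\rho'\leq\rho$ and $u\leq v$. In either case \eqref{uv} yields
$$
\chi\prod_if_i-\prod_ig_i-\sum_j(f_j-g_j)\prod_{i\neq j}g_i\ll u^{n-2}v\min\{u,v\}.
$$
Indeed, when $\chi=1$ we expand $\prod_i(g_i+(f_i-g_i))$, and each surviving term contains at least two differences. When $\chi=0$ we estimate each term separately.

Let $n\geq 6$. We integrate over the sets where $R/2<\rho\leq R$ and $S/2<\rho'\leq S$, with $R$ and $S$ powers of $2$ and $S\leq 2B$. By Lemma \ref{overlap} the total is
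\begin{align*}
&\ll B^{n-4}\sum_{R,S}R^{3-n/2}S^{3/2}\max\{R,S\}^{-1/2}\\
&\ll B^{n-3}\sum_RR^{3-n/2}\min\{1,(B/R)^{1/2}\}\ll E_n(B).
\end{align*}
When $n=5$ we use instead the bound $\chi\prod_if_i-\prod_ig_i\ll u^4\min\{u,v\}$, which is proved in the same way. Its integral is
$$
\ll B\sum_{R,S}S^2\max\{R,S\}^{-1/2}\ll B^{5/2}\sum_R\min\{1,(B/R)^{1/2}\}\ll E_5(B).
$$
In view of \eqref{mainterm}, this proves Proposition \ref{expand}.

\section{Derivation of Proposition \ref{secondary}}\label{pf-secondary}

By symmetry we may take $j=n$. Put $s=n-1\geq 5$ and $\mathcal{A}=|A_1\cdots A_s|^{1/s}$. Let $\Gamma(\xi)=\prod_{i\leq s}G(A_i\xi)$, and define
\begin{align*}
\psi(x)&=\sum_{\xi\in\Q/\Z}\Gamma(\xi)e(A_n\xi x^2),\\
J(y)&=\int_{-\infty}^\infty\int_{[-B,B]^s}e(\beta Q(x_1,\ldots,x_s,y))\dd x_1\cdots\dd x_s\dd\beta,
\end{align*}
for $x\in\Z$ and $y\in\R$. On opening up $f_n$ and $g_n$ we find that
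\begin{equation}\label{Tn}
T_n=\sum_{|x|\leq B}\psi(x)J(x)-\sing\int_{-B}^BJ(y)\dd y.
\end{equation}
We will lose a factor $\mathcal{A}$ in averaging $\psi$, and recover it from $J$.

\begin{lemma}\label{psi}
For all $Y\geq 0$ we have $\sum_{|x|\leq Y}\psi(x)=2Y\sing+O(\mathcal{A})$.
\end{lemma}

\begin{proof}
Let $\gamma=\gcd(A_1,\ldots,A_s)$. For $r\geq 1$ let $\Xi_r$ be the finite set of $\xi$ with $q(\gamma\xi)=r$, and let $\psi_r(x)$ be its contribution to $\psi(x)$. Both $\Xi_r$ and $\Gamma$ are invariant under $\xi\mapsto\xi+1/\gamma$. Hence $\psi_r(x)=0$ unless $\gamma\mid A_nx^2$. This condition is equivalent to $k\mid x$, for a certain positive integer $k$.

The function $y\mapsto\psi_r(ky)$ has period $r$. If $t$ is coprime to $\gamma r$ then $\xi\mapsto t^2\xi$ permutes $\Xi_r$ and preserves $\Gamma$, so that $\psi_r(kty)=\psi_r(ky)$. Every reduced residue class modulo $r$ contains such a $t$, and so $\psi_r(ky)$ depends only on $\gcd(y,r)$. By M\"obius inversion,
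$$
\psi_r(x)=\sum_{d\mid r,\ kd\mid x}b_{r,d},\qquad\text{with}\quad|b_{r,d}|\leq\tau(r)\sum_{\xi\in\Xi_r}|\Gamma(\xi)|.
$$
There are $2Y/(kd)+O(1)$ multiples of $kd$ in $[-Y,Y]$. It follows that
$$
\sum_{|x|\leq Y}\psi_r(x)=2Y\sum_{\xi\in\Xi_r}\Gamma(\xi)G(A_n\xi)+O\Big(\tau(r)^2\sum_{\xi\in\Xi_r}|\Gamma(\xi)|\Big),
$$
since the coefficient of $2Y$ must be the mean value of $\psi_r$.

The main terms sum to $2Y\sing$. Since $\gamma$ is an integer combination of $A_1,\ldots,A_s$, the order $q(\gamma\xi)$ divides $\prod_{i\leq s}q(A_i\xi)$. By the divisor bound and H\"older's inequality, the error terms sum to
$$
\ll\sum_\xi\prod_{i\leq s}q(A_i\xi)^{-9/20}
\leq\prod_{i\leq s}\Big(|A_i|\sum_{q=1}^\infty\varphi(q)q^{-9s/20}\Big)^{1/s}\ll\mathcal{A},
$$
because $9s/20>2$.
\end{proof}

\begin{lemma}\label{J}
The supremum of $|J|$ and the total variation of $J$ on $[0,B]$ are both $O(B^{s-2}/\mathcal{A})$.
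\end{lemma}

\begin{proof}
Let $D$ be the density of the image of Lebesgue measure on $[-B,B]^s$ under $A_1x_1^2+\cdots+A_sx_s^2$. Split the cube into regions $X_i/2<|x_i|\leq X_i$, where each $X_i$ runs over $B,B/2,B/4,\ldots$. The contribution of one region to $D$ is a convolution $\phi_1*\cdots*\phi_s$, where $\phi_i(t)=|A_it|^{-1/2}$ for $X_i^2/4<t/A_i\leq X_i^2$ and $\phi_i(t)=0$ otherwise. Here $\|\phi_i\|_1=X_i$, and the total variation of $\phi_i$ is $\Var(\phi_i)=4/(|A_i|X_i)$. As $\Var(\phi*\phi')\leq\Var(\phi)\|\phi'\|_1$, we get
$$
\Var(\phi_1*\cdots*\phi_s)\leq 4X_1\cdots X_s\min_{i\leq s}\frac1{|A_i|X_i^2}\leq\frac4{\mathcal{A}}\prod_{i\leq s}X_i^{1-2/s}.
$$
Each convolution is continuous with compact support, so its supremum satisfies the same bound. On summing over the $X_i$ we see that $D$ is continuous, with supremum and total variation $O(B^{s-2}/\mathcal{A})$. Finally $J(y)=D(-A_ny^2)$, by Fourier inversion.
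\end{proof}

Let $\mathcal{E}(Y)$ be the error term in Lemma \ref{psi}. Since $J$ is even, partial summation in \eqref{Tn} gives
$$
T_n=\mathcal{E}(B)J(B)-\int_0^B\mathcal{E}(Y)\dd J(Y)\ll B^{s-2}=B^{n-3}.
$$
This proves Proposition \ref{secondary}.

\section{Derivation of Theorem \ref{four}}\label{pf-four}

Let $n=4$, with $\D_Q$ not a square. By Lemma \ref{large} we may assume that $\Mq\leq 24B^8$. It is enough to show, for $1\leq X\leq B$, that $Q$ has
\begin{equation}\label{goal}
\ll B^\ve(\la(Q)X^2+X^{4/3})
\end{equation}
primitive zeros with $|\x|\leq X$, for we may then take $X=B/d$ and sum over $d\leq B$.

By Siegel's lemma each such zero lies on a plane $\bc.\x=0$, where $\bc\in\Z^4$ is primitive and $|\bc|\leq C$, for some $C\ll X^{1/3}$. The section by this plane is singular precisely when $\sum_ic_i^2/A_i=0$. Singular sections contribute $O(C^4)$ zeros in all, which is acceptable, and we exclude them from now on.

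Define a symmetric matrix $(V_{ij})$ by
$$
V_{ij}=c_ic_jA_kA_l\quad(i\neq j),\qquad V_{ii}=\sum_{j\neq i}c_j^2A_kA_l,
$$
where $k,l$ always denote the two indices other than $i,j$. Let $\kappa_\bc$ be the largest integer whose square divides $\D_Q$ and all of the $V_{ij}$, and put
$$
\la_\bc=\frac{\kappa_\bc}{\max_{i,j}|V_{ij}|^{1/2}}.
$$

We need two facts from \cite[Lemmas 2.4--2.6]{surfaces}. Let $\phi$ be a quadratic form on a Euclidean lattice $\Lambda$ of rank $3$, with an integer matrix of determinant $\D_\phi\neq 0$. Let $D_\phi$ be the greatest common divisor of its $2\times 2$ minors, and let $D_\phi^\square$ be the square-full part of $D_\phi$.
\begin{enumerate}
\item[(i)] An ellipsoid $E$ centred at the origin contains $O(1+(\meas E/\det\Lambda)^{1/3})$ primitive zeros of $\phi$.
\item[(ii)] The primitive zeros of $\phi$ lie in $O(\tau(|\D_\phi|))$ sublattices of $\Lambda$, each of index $\gg|\D_\phi|/(D_\phi^\square)^{3/2}$.
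\end{enumerate}

\begin{lemma}\label{conic}
The plane $\bc.\x=0$ contains $O(B^\ve(1+\la_\bc X))$ primitive zeros of $Q$ with $|\x|\leq X$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of integer points on the plane. Its determinant is the Euclidean length $\|\bc\|$. Let $\phi$ be the restriction of $Q$ to $\Lambda$, and let $\kappa$ be the largest integer whose square divides $D_\phi$.

We first show that the index in (ii) can be taken to be $\gg|\D_\phi|/\kappa^3$. This ratio is unchanged by scaling $\phi$, so for this step we may suppose that the entries of its matrix are coprime. Let $\kappa_1$ be the odd part of $\kappa$. If $p^a$ exactly divides $\kappa_1$, with $a\geq 1$, then $\phi$ can be diagonalised over $\Z_p$ as $b_1y_1^2+p^{2a}(b_2y_2^2+b_3y_3^2)$, where $p\nmid b_1$ and $\nu_p(b_2)\leq 1$. Every zero has $p^a\mid y_1$. So all the zeros lie in one sublattice of index $\kappa_1$, on which $\phi=\kappa_1^2\phi'$. The form $\phi'$ has an integer matrix, with $\D_{\phi'}=\D_\phi/\kappa_1^4$ and $D_{\phi'}^\square\leq 2(\kappa/\kappa_1)^2$. The assertion follows on applying (ii) to $\phi'$.

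Next we argue as in \cite[Lemma 2.2]{surfaces}. Choose orthonormal coordinates on the plane in which $\phi=\mu_1y_1^2+\mu_2y_2^2+\mu_3y_3^2$, with $|\mu_1|\geq|\mu_2|\geq|\mu_3|$. Then $\D_\phi=\|\bc\|^2\mu_1\mu_2\mu_3$ is a non-zero integer, so that $|\mu_1/\mu_3|\leq B^{O(1)}$. Our zeros satisfy $|y_i|\leq 2X$ and
$$
|\mu_1y_1^2+\mu_2y_2^2|\leq 4|\mu_3|X^2.
$$
If $\mu_1\mu_2>0$ this defines an ellipse of area $O(|\mu_3||\mu_1\mu_2|^{-1/2}X^2)$. Otherwise the left hand side is a product of two linear forms. A dyadic subdivision according to their sizes then covers the region by $O(\log B)$ centred parallelograms, whose areas satisfy the same bound. Hence the zeros lie in $O(\log B)$ centred ellipsoids of volume $O(|\mu_3||\mu_1\mu_2|^{-1/2}X^3)$. Applying (i) to each sublattice and each ellipsoid, we see that their number is
$$
\ll B^\ve\Big(1+\frac{\kappa X}{\|\bc\|\,|\mu_1\mu_2|^{1/2}}\Big).
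$$

It remains to compare this with $\la_\bc$. The form $Q$ induces a bilinear form on $\bigwedge^2\Z^4$, which is diagonal with entries $A_kA_l$. On $\bigwedge^2\Lambda$ its values are multiples of $D_\phi$, and its eigenvalues are the products $\mu_i\mu_j$ with $i<j$. If $j<k<l$ are the indices other than $i$, then
$$
\mathbf{w}_i=c_j\,\be_k\wedge\be_l-c_k\,\be_j\wedge\be_l+c_l\,\be_j\wedge\be_k
$$
is the contraction of $\be_j\wedge\be_k\wedge\be_l$ with $\bc$. It therefore lies in $\bigwedge^2\Lambda$, and its length is at most $\|\bc\|$. The bilinear form takes the value $\pm V_{ij}$ at $(\mathbf{w}_i,\mathbf{w}_j)$. Thus $D_\phi\mid V_{ij}$ and $|V_{ij}|\leq\|\bc\|^2|\mu_1\mu_2|$. We also have $D_\phi\mid\D_Q$, as one sees by extending a basis of $\Lambda$ to a basis of $\Z^4$ and expanding the determinant. Hence $\kappa\leq\kappa_\bc$, and the lemma follows.
\end{proof}

The bound \eqref{goal}, and with it Theorem \ref{four}, is now a consequence of the next result.

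\begin{lemma}\label{planes}
We have $\sum_{|\bc|\leq C}\la_\bc\ll B^\ve(\la(Q)C^3+C)$.
\end{lemma}

\begin{proof}
Suppose first that at least two coordinates vanish, say $\bc=(c_1,c_2,0,0)$. Then $V_{11}=c_2^2A_3A_4$ and $V_{22}=c_1^2A_3A_4$. Thus $\kappa_\bc^2\mid A_3A_4$ and $\la_\bc\leq 1/|\bc|$, and these vectors contribute $O(C)$.

For the other vectors, let $\mathcal{V}$ consist of the real place and the primes dividing $\D_Q$. When $c_i\neq 0$ we write $|c_i|=d_im_i$, where $d_i$ is composed of primes in $\mathcal{V}$ and $m_i$ is coprime to $\D_Q$. By Rankin's trick, only $O(B^\ve)$ integers of size $B^{O(1)}$ are composed of primes in $\mathcal{V}$. We may therefore fix the $d_i$, together with dyadic ranges $M_i\leq m_i<2M_i$, where $1\leq M_i\leq C/d_i$.

Suppose that we have numbers $t_v\geq 1$, with each $t_p$ a power of $p$, such that
\begin{equation}\label{local}
\max_{i,j}|V_{ij}|_v\geq t_v^{-1}\max_{k<l}|A_kA_l|_v\min_{c_i\neq 0}|c_i|_v^2\qquad(v\in\mathcal{V}).
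\end{equation}
Then $2\nu_p(\kappa_\bc)\leq\nu_p(h_Qt_p)+2\nu_p(\prod_id_i)$ for $p\in\mathcal{V}$, whence $\nu_p(\kappa_\bc)\leq\nu_p(\kappa_Qt_p\prod_id_i)$. Together with the case $v=\infty$, this gives
\begin{equation}\label{lambda}
\la_\bc\leq\la(Q)\frac{\prod_id_i}{\min_id_iM_i}\prod_{v\in\mathcal{V}}t_v.
\end{equation}
If no coordinate of $\bc$ vanishes, the off-diagonal entries show that \eqref{local} holds with every $t_v=1$. There are $O(M_1M_2M_3M_4)$ such vectors, so they contribute $O(\la(Q)C^3)$.

We are left with the case in which exactly one coordinate vanishes, say $c_4=0$. Write
$$
P=V_{44}=P_1+P_2+P_3,\qquad P_i=A_1A_2A_3c_i^2/A_i.
$$
Then $P\neq 0$, since the section is non-singular. Put
$$
t_{i,v}=\max\{1,|P_i/P|_v\},\qquad t_v=\max_{i\leq 3}t_{i,v}.
$$
With this choice \eqref{local} holds. We use an off-diagonal entry if $|A_kA_l|_v$ is greatest for a pair with $l=4$, and the entry $V_{44}$ otherwise. Since the three ratios $P_i/P$ sum to $1$, we have $t_p^2\leq t_{1,p}t_{2,p}t_{3,p}$ and $t_\infty^2\leq 3t_{1,\infty}t_{2,\infty}t_{3,\infty}$. By symmetry we may suppose that $\prod_vt_{i,v}$ is greatest for $i=1$. At the cost of a further factor $B^\ve$ we fix the integer $f=\prod_{p\in\mathcal{V}}t_{1,p}$, and a power of two $U\geq 1$ such that $U\leq t_{1,\infty}<2U$. Then
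\begin{equation}\label{tv}
\prod_{v\in\mathcal{V}}t_v\ll(fU)^{3/2}.
\end{equation}

We claim that for given $c_2,c_3$ there are $O(B^\ve(1+M_1/(fU)))$ choices for $m_1$. Let $m_1,m_1'$ be two of them, giving values $P,P'$, and put $b=A_2A_3d_1^2$. Then $P-P'=b(m_1^2-m_1'^2)$. If $p\mid f$ then $\nu_p(P)=\nu_p(P')=\nu_p(bf)$, and hence $f\mid m_1^2-m_1'^2$. Since $m_1$ is coprime to $f$, it lies in one of $O(\tau(f))$ residue classes modulo $f$. If $U\geq 2$ then $P,P'\ll|b|M_1^2/U$, so that $m_1-m_1'\ll M_1/U$. The last bound is trivial if $U=1$, and the claim follows.

If $fU\leq M_1$ then \eqref{lambda} and \eqref{tv} show that the contribution is
$$
\ll B^\ve\frac{M_1M_2M_3}{fU}\cdot\la(Q)\frac{d_1d_2d_3}{\min_id_iM_i}(fU)^{3/2}
\ll B^\ve\la(Q)C^{5/2}.
$$
If $fU>M_1$ there are only $O(B^\ve M_2M_3)$ vectors $\bc$. Now $\kappa_\bc^2$ divides both $\D_Q$ and $V_{23}=c_2c_3A_1A_4$, so that $\kappa_\bc^2\leq d_2d_3|A_1A_4|$ and $\la_\bc\leq(M_2M_3)^{-1/2}$. The contribution is then $O(B^\ve C)$, which completes the proof.
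\end{proof}

\section{Derivation of Theorem \ref{five}}\label{pf-five}

Let $n=5$. We may assume that $\Mq\leq 24B^8$, by Lemma \ref{large}, and that $K_Q$ is the height of $[A_1:A_2:A_3]$. There are $O(B^{2+\ve})$ solutions in which $A_ix_i^2+A_jx_j^2=0$ for some $i<j$, as one sees by applying \eqref{hb} to the other three variables. Let $\mathcal{S}$ be the set of remaining solutions.

For non-zero integers $a,b,m$ the equation $ax^2+by^2=m$ has $O((|abm|B)^\ve)$ solutions with $|x|,|y|\leq B$ (see \cite[Lemma 3.5]{vw}, for example). Hence any three coordinates determine an element of $\mathcal{S}$ up to $O(B^\ve)$ possibilities.

By Cauchy's inequality $(\#\mathcal{S})^2\ll B^2W$, where $W$ counts the pairs $\x,\x'\in\mathcal{S}$ with $x_4=x_4'$ and $x_5=x_5'$. Put $z_i=x_i^2-x_i'^2$, so that
$$
A_1z_1+A_2z_2+A_3z_3=0,\qquad|z_i|\leq B^2.
$$
If $z_1z_2z_3=0$ then $\x$ determines three coordinates of $\x'$ up to sign, so there are $O(B^\ve\#\mathcal{S})$ such pairs. In general $(z_1,z_2,z_3)$ lies in an integer lattice of rank $2$ and determinant at least $K_Q$, and so takes $O(B^4/K_Q+B^2)$ values. A value with $z_1z_2z_3\neq 0$ determines the first three coordinates of $\x$ and $\x'$ up to $O(B^\ve)$ possibilities, by the divisor bound. Therefore
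$$
(\#\mathcal{S})^2\ll B^{2+\ve}\big(\#\mathcal{S}+B^4/K_Q+B^2\big),
$$
and Theorem \ref{five} follows.

\section{The singular series}\label{series}

In this section we prove Proposition \ref{constant} and show that the factor $\kappa_Q$ is needed. Let $n\geq 5$, and order the coefficients so that $|A_1|\geq|A_2|\geq\cdots\geq|A_n|$. Then
$$
\sigma_\infty(Q)\ll\int_0^\infty\prod_{i=1}^n(1+|A_i|\beta)^{-1/2}\dd\beta\ll\frac{\log(2\Mq)}{|A_1A_2|^{1/2}},
$$
on splitting the range at $1/|A_2|$ and at $1$. It therefore suffices to show that $\sing\ll\kappa_Q|\D_Q|^\ve$.

We have $\sing=\prod_p\sigma_p$, where
$$
\sigma_p=\sum_{k=0}^\infty S_k,\qquad S_k=\sum_{q(\xi)=p^k}\prod_{i=1}^nG(A_i\xi).
$$
Put $\nu=\nu_p(\D_Q)$ and $e_k=\sum_i\max\{0,k-\nu_p(A_i)\}$. By separating the two coefficients of least valuation we see that
\begin{equation}\label{ek}
e_k\geq 2k-\nu_p(h_Q)+3\max\{0,k-\nu\}.
\end{equation}
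Let $p$ be odd. If $q(\xi)=p^j$ and $p\nmid a$, then $|G(\xi)|=p^{-j/2}$ and $G(a\xi)=(\frac ap)^jG(\xi)$. Hence $|S_k|\leq p^{k-e_k/2}$, and $S_k=0$ when $e_k$ is odd. When $e_k$ is even the exponent $k-e_k/2$ is an integer, and by \eqref{ek} it is at most $\nu_p(\kappa_Q)-\max\{0,k-\nu\}$. It follows that
$$
\sigma_p\leq(\nu+2)p^{\nu_p(\kappa_Q)}.
$$
For $p=2$ we have $S_k\ll 2^{k-e_k/2}$, which gives the same bound up to a constant factor. Finally, if $p\nmid 2\D_Q$ then $e_k=nk$ and $\sigma_p=1+O(p^{-3/2})$. On taking the product over $p$ we complete the proof of Proposition \ref{constant}.

Now let $r$ be an odd prime, let $\ell$ be a prime with $r^2<\ell<2r^2$, and consider
$$
Q=r^2(x_1^2-x_2^2+x_3^2+\cdots+x_{n-1}^2)+\ell x_n^2.
$$
Here $\kappa_Q=r$ and $\la(Q)\asymp 1/r$. We use the usual interpretation of $\sigma_\infty(Q)$ and $\sigma_p$ as densities of real and $p$-adic zeros. Taking $1/2\leq x_1\leq 3/4$ and $|x_i|\leq 1/(2n)$ for $i\geq 3$, and solving for $x_2$, we find that $\sigma_\infty(Q)\gg r^{-2}$. For odd $p\neq r$ we take $x_1+x_2$ to be a unit and solve for $x_1-x_2$, which gives $\sigma_p\geq 1-1/p$. Taking $x_1$ odd and $4\mid x_i$ for $i\geq 3$ gives $\sigma_2\gg 1$. Thus $\prod_{p\neq r}\sigma_p\gg 1$.

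At the prime $r$ every zero has $x_n=ry$, and then $Q=r^2Q_1$ with
$$
Q_1=x_1^2-x_2^2+x_3^2+\cdots+x_{n-1}^2+\ell y^2.
$$
The substitution multiplies the density by $r^{-1}$, and removing the factor $r^2$ multiplies it by $r^2$. Hence $\sigma_r(Q)=r\sigma_r(Q_1)\geq r-1$, and so
$$
c(Q)\gg 1/r\gg\la(Q).
$$
The factor $\kappa_Q$ in Proposition \ref{constant} therefore cannot be replaced by a smaller power.

On the other hand, letting $B\to\infty$ in \eqref{br} would give $c(Q)\ll r^{-2+\ve}$, which is false for large $r$. The discrepancy comes from the bound $\sing\ll|\D_Q|^\ve$ in \cite[Proposition 3]{density}. Its proof assumes that a congruence $ax^2\equiv b\pmod{p^k}$ with $p\nmid 2a$ has at most two solutions, and this can fail when $p^2\mid b$.

\end{document}
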